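\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
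\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Optimal rates of strong stochastic stability]{Optimal rates of strong stochastic stability for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Vilarinho proved that the stationary densities of a randomly perturbed non-uniformly expanding map converge in $L^1$ to its SRB density, provided the tail sets of almost all realizations have measure $O(n^{-p})$ with $p>1$. We find the speed of this convergence. At noise level $\ep$ the distance is $O(|\log\ep|^{-p})$, for every $p>0$. This order is attained by local diffeomorphisms with additive noise, even when the measures are tested against a single smooth function. The estimate is a special case of a bound involving two tails, that of the unperturbed map and that of the random orbits. The general bound needs no summability, and it allows degenerate critical sets which move with the noise. It is optimal for every pair of log-convex subexponential tails. For mixing maps we also obtain a rate along each realization.
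\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The long term statistics of a chaotic map are described by its SRB measure. When a small random error is made at every iterate, this role passes to a stationary measure. The map is \emph{stochastically stable} if the second measure approaches the first as the errors shrink, and \emph{strongly stochastically stable} if the densities converge in $L^1$. This work is about how small the errors must be for the two descriptions to agree to a given accuracy.

For piecewise expanding maps, estimates of this kind go back to Keller \cite{K82}. Strong stochastic stability of interval maps with critical points was obtained by Baladi and Viana \cite{BV96} and by Shen \cite{S13}; see \cite{J26} for contracting Lorenz maps. In higher dimension, Alves, Bonatti and Viana \cite{ABV00} constructed SRB measures for non-uniformly expanding maps. Continuity of the densities under deterministic perturbations was proved in \cite{AV02,A04}, and stochastic stability in the weak$^*$ topology by Alves and Ara\'ujo \cite{AA03}.

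Our starting point is the theorem of Alves and Vilarinho \cite[Theorem A]{AVi13}. It says that a transitive non-uniformly expanding map is strongly stochastically stable if its tail sets $\Gamma_\w^n$, recalled below, satisfy $m(\Gamma^n_\w)\le Cn^{-p}$ for some $p>1$ and almost every realization $\w$. The critical set must be non-degenerate and, if it is not empty, the perturbations must have the same derivative as the map. The proof uses compactness and gives no rate. The random inducing schemes of that paper were later applied to mixing rates \cite{LV18} and to the lifting of stationary measures \cite{ADV19}. Rates of stability are known for special classes, such as intermittent interval maps \cite{Ga15}, but we know of none in the generality of \cite{AVi13}. Here we obtain the optimal rate, under weaker hypotheses.

As in \cite{K82,Ga15}, we combine a comparison over a finite time with an estimate on convergence to equilibrium. The inducing schemes of \cite{ALP05,Go06,AVi13} bound the tail of a return time by that of $\Gamma^n$, and one must then sum over $n$. This costs a power of $n$ and requires $p>1$. We use instead an exact representation of the transfer operators by a Markov chain on dyadic cubes, and we control the frequency of its returns to cubes of a fixed size. The chain is related in spirit to standard pairs \cite{CD09} and to atomic decompositions \cite{AS19}. The coupling we apply to it is that of Lindvall \cite{L79}, brought into dynamics by Young \cite{Y99}; see \cite{KKM16,KL20} for uniform and non-stationary versions.

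\subsubsection*{Overview}
The rest of this Introduction contains the definitions and the statements. In Section~\ref{s.measures} we construct stationary and sample densities and estimate the convergence to them. This relies on Theorem~\ref{t.chain}, whose proof is postponed to Section~\ref{s.chain}. The rates are derived in Section~\ref{s.rates}, and their optimality is proved in Section~\ref{s.optimal}. Section~\ref{s.appl} treats the two classes of examples considered in \cite{AVi13}.

\subsection{Maps with critical sets}
Let $M$ be a compact connected Riemannian manifold without boundary, and let $m$ be its normalized volume. Fix $B\ge2$ and $\beta\ge1$.

\begin{Definition}
A \emph{gauge} for a measurable map $g\colon M\to M$ is a $1$-Lipschitz function $d\colon M\to[0,1]$, positive almost everywhere, such that $g$ is a $C^1$ local diffeomorphism on $\{d>0\}$ and, whenever $\dist(x,y)<d(x)/2$:
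\begin{enumerate}
\item[(c$_1$)] $\|Dg(x)\|$ and $\|Dg(x)^{-1}\|$ are at most $Bd(x)^{-\beta}$;
\item[(c$_2$)] each of $\log\|Dg^{-1}\|$ and $\log|\det Dg|$ varies by at most $Bd(x)^{-\beta}\dist(x,y)$ between $x$ and $y$.
\end{enumerate}
\end{Definition}

\subsection{Random perturbations}
Let $T$ be a separable metric space and let $(f_t)_{t\in T}$ be maps with gauges $d_t$. We assume that $d_t(x)$ is continuous in $(t,x)$, and that so are $f_t(x)$ and $Df_t(x)$ where $d_t(x)>0$. The unperturbed map is $f=f_{t^*}$, with gauge $d$. Let $T_\ep$ be the set of $t$ such that $|d_t-d|\le\ep$ and
\begin{equation}\label{e.close}
\max\left\{\dist(f_t(x),f(x)),\ \left|\log\frac{\|Df_t(x)^{-1}\|}{\|Df(x)^{-1}\|}\right|,\ \left|\log\frac{|\det Df_t(x)|}{|\det Df(x)|}\right|\right\}\le \frac{B\ep}{d(x)^{\beta}}
\end{equation}
whenever $d(x)>2\ep$. The noise at level $\ep$ is an arbitrary Borel probability $\theta_\ep$ supported in $T_\ep$, and $\theta_0=\delta_{t^*}$. A probability $\mu$ is \emph{stationary} if $\int(f_t)_*\mu\,d\theta_\ep(t)=\mu$.

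\begin{Example}
If $\cc$ is a non-degenerate critical set in the sense of \cite{AVi13}, then $\min\{1,\dist(\cdot,\cc)\}$ is a gauge. For the perturbations allowed there, which satisfy $Df_t=Df$, one has $t\in T_\ep$ when the $C^0$ distance from $f_t$ to $f$ is at most $\ep$. For $C^2$ perturbations of a local diffeomorphism we take $d_t\equiv1$ and use the $C^1$ distance. Thus the framework of \cite{AVi13} is included, with the noise indexed by its size.
\end{Example}

\begin{Example}\label{x.smooth}
Take any family of $C^2$ maps, bounded in $C^2$, with $\det Df_t\ne0$ almost everywhere. The singular values of $Df_t(x)$ are Lipschitz in $x$ and in $f_t\in C^1$. Hence a small fixed multiple of the least singular value is a gauge with $\beta=1$, and $t\in T_\ep$ when the $C^1$ distance from $f_t$ to $f$ is at most $\ep$. The critical set may be flat and may depend on $t$.
\end{Example}

\subsection{Tails of random orbits}
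For $\w\in T^\NN$ or $T^\ZZ$ put $f^n_\w=f_{\w_{n-1}}\circ\dots\circ f_{\w_0}$. Let $\sigma$ be the shift and $\w^*$ the constant sequence $t^*$. Write $x_j=f_\w^j(x)$. For almost every $x$ we have $d_{\w_j}(x_j)>0$ for all $j\ge0$.

Fix $a_0>0$, $0<\delta\le1$ and $0<b_0<a_0/\beta$. Let $d^\delta_t$ equal $d_t$ where $d_t<\delta$, and $1$ elsewhere. For real $n\ge0$, the \emph{tail set} $\Gamma^n_\w$ consists of the points such that, for some integer $k\ge n$,
\begin{equation}\label{e.tailset}
\sum_{j<k}\log\|Df_{\w_j}(x_j)^{-1}\|>-a_0k\qquad\text{or}\qquad\sum_{j<k}-\log d^\delta_{\w_j}(x_j)>b_0k.
\end{equation}
This is the definition in \cite{AVi13}, where the choice of $b_0$ gives $b_0<a_0/(8\beta)$. Set
\[
G_\ep(n)=\int m(\Gamma_\w^n)\,d\theta_\ep^\NN(\w).
\]
Our hypothesis is that there are non-increasing functions $\gamma_0\le\gamma$ on $[0,\infty)$, tending to zero, with
\begin{equation}\label{e.H}
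G_0\le\gamma_0\qquad\text{and}\qquad G_\ep\le\gamma\quad\text{for all small }\ep>0.
\end{equation}
The second inequality implies the first with $\gamma_0=\gamma$. Indeed, a strict inequality in \eqref{e.tailset} for $(\w^*,x)$ persists for all $\w\in T_\ep^\NN$ when $\ep$ is small, so Fatou's lemma gives $G_0\le\liminf_{\ep\to0}G_\ep$.

\subsection{Rates of strong stochastic stability}
Define
\[
\Omega(\ell)=\inf_{k=1,2,\dots}\left\{\gamma(k\ell)+k\big(\gamma_0(\ell)+e^{-\ell}\big)\right\}.
\]
We call $f$ \emph{transitive} if for all non-empty open sets $U,V$ there is $n$ with $m(U\cap f^{-n}V)>0$. For continuous maps this is the usual notion.

\begin{maintheorem}\label{A}
Assume \eqref{e.H}. Suppose that $f$ is transitive or, more generally, has at most one absolutely continuous invariant probability. There are $C,c>0$ such that:
\begin{enumerate}
\item for all small $\ep\ge0$ there is a unique absolutely continuous stationary probability $\mu_\ep=h_\ep m$, and it is ergodic;
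\item for all small $\ep>0$,
\[
\|h_\ep-h_0\|_1\le C\,\Omega\big(c\,|\log\ep|\big).
\]
\end{enumerate}
\end{maintheorem}

The constants and the range of $\ep$ depend only on $f$, $d$, $B$, $\beta$, $a_0$, $b_0$, $\delta$ and $\gamma$. Suitable choices of $k$ give the following bounds, up to constants, where $q\ge p>0$:
\[
\begin{array}{c|c|c}
\text{unperturbed tail}&\text{random tail}&\|h_\ep-h_0\|_1\\ \hline
\gamma&\text{any }\gamma\to0&\gamma(c|\log\ep|)+\ep^c\\
n^{-p}&n^{-p}&|\log\ep|^{-p}\\
n^{-q}&n^{-p}&|\log\ep|^{-p(q+1)/(p+1)}\\
\text{exponential}&n^{-p}&\ep^c
\end{array}
\]

If the tails are bounded for each realization, as in \cite{AVi13}, and $f$ is mixing, then no averaging and no independence are needed. Let $\cl_\w^n$ be the transfer operator of $f_\w^n$ on $L^1(m)$.

\begin{maintheorem}\label{B}
Let $\gamma(n)$ be $K(1+n)^{-p}$ or $Ke^{-bn^\upsilon}$, with $K,p,b>0$ and $0<\upsilon\le1$. Suppose that $G_0\le\gamma$ and that every iterate of $f$ is transitive or, more generally, has at most one absolutely continuous invariant probability. There are $C,c>0$ with the following property. If $\ep$ is small and $\w\in T_\ep^\ZZ$ satisfies $m(\Gamma^n_{\sigma^j\w})\le\gamma(n)$ for all $j$ and $n$, then $h_\w=\lim_n\cl^n_{\sigma^{-n}\w}\one$ exists in $L^1$, and
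\[
\|h_\w-h_0\|_1\le C\gamma\big(c\,|\log\ep|\big).
\]
\end{maintheorem}

Clearly $\cl^1_\w h_\w=h_{\sigma\w}$. When the hypothesis holds for $\theta_\ep^\ZZ$-almost every $\w$, the $h_\w$ are therefore the densities of the sample measures of $\mu_\ep$.

The next theorem shows that $|\log\ep|^{-p}$ is the best possible rate under the hypotheses of \cite{AVi13}, even for weak$^*$ convergence.

\begin{maintheorem}\label{C}
Let $p>0$ and $2\le r<\infty$. There is a topologically mixing $C^r$ local diffeomorphism $f$ of a torus $\TT^D\times\TT$, of class $C^\infty$ if $p$ is rational, with the following properties. For $f_t=f+(0,t)$ one has $m(\Gamma_\w^n)\le C(1+n)^{-p}$ for every $\w$. If $\theta_\ep$ is uniform on $[-\ep,\ep]$ and $\ep$ is small, then
\[
\left|\int\cos(2\pi y)\,d(\mu_\ep-\mu_0)(x,y)\right|\ge c\,|\log\ep|^{-p}.
\]
\end{maintheorem}

The function $\Omega$ is optimal well beyond this case.

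\begin{maintheorem}\label{D}
Let $\gamma_0\le\gamma$ be positive log-convex functions on $[0,\infty)$ tending to zero, with $\log\gamma_0(n)=o(n)$. There are circle maps $f$ and $f_\ep$ as in Example~\ref{x.smooth}, with $f$ topologically mixing and $\dist_{C^1}(f_\ep,f)\le\ep$, such that the noise concentrated on $f_\ep$ satisfies
\[
G_0(n)\le C\gamma_0(cn),\qquad G_\ep(n)\le C\gamma(cn),
\]
and, along a sequence $\ep\to0$,
\[
\left|\int\cos(2\pi y)\,d(\mu_\ep-\mu_0)(y)\right|\ge c\,\Omega\big(20\,|\log\ep|\big).
\]
If $\gamma_0=\gamma$, or if $\limsup_{x\to\infty}\gamma_0(2x)/\gamma_0(x)<1$, the last inequality holds for all small $\ep$.
\end{maintheorem}

In particular, the exponent $p(q+1)/(p+1)$ is sharp for all $q\ge p>0$. The maps in Theorem~\ref{D} have a flat critical point, so they use the wider framework of this paper. We do not determine the best H\"older exponent when the unperturbed tail is exponential.

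Throughout, $C$ and $c$ denote positive constants which may change from line to line. They do not depend on $\ep$, on the noise or on the time.

\section{Stationary and sample measures}\label{s.measures}

In this section we prove the first item of Theorem~\ref{A}, together with a uniform estimate on convergence to equilibrium. Write $\cl=\cl^1_{\w^*}$ and $\bar\cl_\ep=\int\cl^1_\w\,d\theta_\ep^\NN(\w)$. These operators do not increase the $L^1$ norm. By a density we mean a probability density, and for a non-empty open set $Q$ we put $e_Q=\one_Q/m(Q)$.

\subsection{A Markov chain of cubes}

\begin{Theorem}\label{t.chain}
There are $N\ge1$, $\zeta>0$, a countable family $\cq$ of open sets, called cubes, and a finite subfamily $\cb$ which partitions $M$ modulo zero. Convex combinations of the $e_Q$, $Q\in\cq$, are dense among densities. To each \emph{block} $F=f^n_\w$, $N\le n\le2N$, one can associate a stochastic matrix $P_F$ on $\cq$, measurably in $(\w_0,\dots,\w_{n-1})$, so that the following hold.
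\begin{enumerate}
\item $\cl^n_\w e_Q=\sum_{Q'}P_F(Q,Q')e_{Q'}$.
\item Cut $\w$ into consecutive blocks and run the corresponding chain from $Q$. The number $V_j$ of visits to $\cb$ in steps $1,\dots,j$ satisfies
\[
\PP(V_j<\zeta j\text{ for some }j\ge x)\le C_Q\big(m(\Gamma_\w^x)+e^{-x}\big).
\]
\item Two cubes which meet are nested. If $P_F(Q,Q')>0$, then $P_F(Q,Q'')>0$ for every cube $Q''\subset Q'$.
\item If $P_{f^n}(Q,Q')>0$, then $\inf\{P_{f^n_\w}(Q,Q'):\w\in T_\ep^\NN\}>0$ for some $\ep>0$.
\end{enumerate}
\end{Theorem}

We use this chain in two settings.

In the \emph{averaged setting} we assume the hypotheses of Theorem~\ref{A}. We draw $\w$ from $\theta_\ep^\NN$ and choose the length of each block in $\{N,N+1\}$ by an independent fair coin. The coin serves to remove periodicity. The resulting chain is homogeneous, and by (1) it represents the operator
\[
\ca_\ep=\tfrac12\big(\bar\cl_\ep^{\,N}+\bar\cl_\ep^{\,N+1}\big).
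\]

In the \emph{sequential setting} we assume the hypotheses of Theorem~\ref{B}, and the transition from time $j$ to $j+1$ is given by the block $f^N_{\sigma^{Nj}\w}$.

In either setting let $P$ be the matrix of the unperturbed chain. It represents $\ca=\ca_0$ or $\ca=\cl^N$, respectively.

\begin{Lemma}\label{l.atom}
There are $Q_*\in\cb$ and $s\ge1$ such that $P^i(Q,Q_*)>0$ for all $Q\in\cb$ and $i\ge s$.
\end{Lemma}

\begin{proof}
By (2), from any state the chain almost surely visits the finite set $\cb$ with positive frequency. So it reaches a positive recurrent state of $\cb$. Let $q$ be a common multiple of the periods of these states. Then $P^{qn}(Q,\cdot)$ converges in $\ell^1$ to a convex combination of finitely many $P^q$-invariant probabilities $\pi_i$, which do not depend on $Q$. Hence $\ca^{qn}e_Q$ converges to a convex combination $h$ of the densities $g_i=\sum_{Q'}\pi_i(Q')e_{Q'}$, and $\ca^qh=h$.

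In the sequential setting $h$ is the unique invariant density of $f^{Nq}$. In the averaged setting
\[
\|(I-\cl)\ca^n\|\le2^{-n}\sum_i\left|\binom ni-\binom n{i-1}\right|\longrightarrow0,
\]
so $h$ is the unique invariant density of $f$. In both cases $h$ does not depend on $Q$.

Given cubes $Q_1,Q_2$, it follows that $\ca^ne_{Q_1}$ and $\ca^ne_{Q_2}$ overlap for some $n\ge1$. Thus $Q_1$ and $Q_2$ lead in $n$ steps to cubes which meet. By (3), both lead in $n$ steps to the smaller of these. So there is only one recurrent class and it is aperiodic. Take $Q_*\in\cb$ in this class.
\end{proof}

\begin{Remark}\label{r.trans}
The first paragraph of the proof does not use uniqueness, and it shows why transitivity is enough. Take $\ca=\cl^N$. By approximation, every $f^k$-invariant density is a convex combination of the $g_i$, so it is bounded away from zero on some cube. If there were two such densities, the positive and negative parts of their difference would give two with disjoint supports. There would then be cubes $Q_1,Q_2$ such that $\cl^{kn}e_{Q_1}$ and $\cl^{kn'}e_{Q_2}$ do not overlap for any $n,n'\ge0$. This is impossible if $f^k$ is transitive.
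\end{Remark}

Lemma~\ref{l.atom} and item (4) give the following property, which we use for finitely many $i$ only.
\begin{itemize}
\item[(M)] For each $i\ge s$ there is $\eta_i>0$ such that, for small $\ep$, the chain started in $\cb$ at any time is at $Q_*$ after $i$ steps with probability at least $\eta_i$.
\end{itemize}

\subsection{Returns to the reference cube}
Let $V_j^*$ count the visits to $Q_*$ in steps $1,\dots,j$. Put $\gamma^*(x)=G_\ep(x)+e^{-x}$ in the averaged setting and $\gamma^*=\gamma$ in the sequential one. Then $\gamma^*(x)\to0$ uniformly in $\ep$, and $e^{-x}\le C\gamma^*(cx)$.

\begin{Lemma}\label{l.freq}
There is $\zeta_1>0$ such that the chain started in $\cb$ at any time satisfies
\[
\PP(V^*_j<\zeta_1j\text{ for some }j\ge x)\le C\gamma^*(cx).
\]
In the sequential setting this remains true if the first block is extended to the left, to any length at most $2N$.
\end{Lemma}

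\begin{proof}
Start a trial at the first visit to $\cb$ after the initial time, and each further trial at the first visit to $\cb$ at least $s$ steps after the previous start. A trial succeeds if the chain is at $Q_*$ exactly $s$ steps later. Given the past, this has probability at least $\eta_s$. By Hoeffding's inequality, the first $r$ trials contain fewer than $\eta_sr/2$ successes with probability at most $e^{-\eta_s^2r/2}$. If $V_j\ge\zeta j$, then at least $\zeta j/s-1$ trials are completed within $j$ steps. Sum over $j\ge x$ and use item (2).
\end{proof}

The tails in Theorem~\ref{A} are arbitrary, but it turns out that they can be replaced by functions of the following kind. Call a non-increasing $\varrho\colon[0,\infty)\to(0,1]$ \emph{regular} if
\begin{equation}\label{e.regular}
\varrho(x)\le\varrho(y)^{x/(2y)}\qquad\text{for }0<x\le y.
\end{equation}
Inequality \eqref{e.regular} is preserved by taking maxima and by rescaling the variable. It holds for non-increasing log-convex functions with value $1$ at $0$.

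\begin{Lemma}\label{l.sum}
Let $\varrho$ be regular. Let $Y_1,Y_2,\ldots\ge0$ be adapted to a filtration $(\cg_i)_{i\ge0}$, and let $\nu$ be a stopping time. Suppose that $\PP(Y_i>x\mid\cg_{i-1})\le K\varrho(x)$ and $\PP(\nu>i)\le Ke^{-\eta i}$ for all $x$ and $i$. Then
\[
\PP(Y_1+\dots+Y_\nu>x)\le C\varrho(cx),
\]
where $C$ and $c$ depend only on $K$ and $\eta>0$.
\end{Lemma}

\begin{proof}
Define $y$ and $\lambda$ by $x=4y(1+\eta^{-1}\log(1+K))$ and $\varrho(y)=e^{-2\lambda y}$. We may assume $x,\lambda>0$. Let $r=\lceil2\lambda y/\eta\rceil$. Then $\PP(\nu>r)\le K\varrho(y)$, and
\[
\PP(Y_i>y\text{ for some }i\le\nu)\le K\varrho(y)\sum_{i\ge1}\PP(\nu\ge i)\le C\varrho(y).
\]
By \eqref{e.regular}, $Y_i'=\min\{Y_i,y\}$ satisfies $\PP(Y_i'>u\mid\cg_{i-1})\le Ke^{-\lambda u}$ for all $u\ge0$. So $\EE(e^{\lambda Y_i'/2}\mid\cg_{i-1})\le1+K$, and
\[
\PP(Y_1'+\dots+Y_r'>x)\le(1+K)^re^{-\lambda x/2}\le(1+K)\varrho(y).\qedhere
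\]
\end{proof}

Let $O_n$ be the least $i\ge0$ such that the chain is at $Q_*$ at time $n+i$.

\begin{Lemma}\label{l.over}
There is a regular $\varrho$ with $e^{-x}\le\varrho(x)\le C\gamma^*(cx)$ such that $\PP(O_n>x)\le C\varrho(x)$ for the chain started at $Q_*$ at any time not later than $n$.
\end{Lemma}

\begin{proof}
\emph{Averaged setting.} The times $\tau_1,\tau_2,\dots$ between successive visits to $Q_*$ are independent and identically distributed. Put $K=\lceil1/\zeta_1\rceil$ and
\[
H(x)=\PP(\tau_1+\dots+\tau_j-Kj\ge x\text{ for some }j\ge0).
\]
If this event occurs for $x>0$, then at time $i=\tau_1+\dots+\tau_j\ge x$ we have $V_i^*=j<\zeta_1i$. Hence $H(x)\le C\gamma^*(cx)$. Restarting at the first such $j$ shows that $H(x+y)\ge H(x)H(y)$. In particular $H(x)^{\lceil y/x\rceil}\le H(y)$, so $H$ satisfies \eqref{e.regular}. Moreover,
\[
H(x)\ge\PP(\tau_j\ge x+Kj\text{ for some }j\ge1)\ge1-\exp\Big(-\sum_{j\ge1}\PP(\tau_1\ge x+Kj)\Big).
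\]
There is $x_0$, independent of $\ep$, with $H(x_0)\le1/2$. For $x\ge x_0$ the last sum is therefore at most $2H(x)$. Decomposing according to the last visit to $Q_*$ before $n$, we obtain
\[
\PP(O_n>x+K)\le\sum_{i\ge1}\PP(\tau_1>x+K+i)\le2KH(x),\qquad x\ge x_0.
\]
So $\varrho(x)=\max\{H(x/2),e^{-x}\}$ has the required properties.

\emph{Sequential setting.} Let $x\ge1$ be an integer and $\kappa=1+\zeta_1$. If $O_n>x$, the last visit to $Q_*$ up to time $n+x$ lies in one of the windows
\[
\{n+x-j:\kappa^ix\le j<\kappa^{i+1}x\},\qquad i\ge0.
\]
Let $n+x-j$ be the first visit in that window. The next $j\ge\kappa^ix$ steps contain fewer than $(\kappa-1)\kappa^ix\le\zeta_1j$ visits. For each $i$, apply the strong Markov property at the first visit in the window and use Lemma~\ref{l.freq}. This gives
\[
\PP(O_n>x)\le C\sum_{i\ge0}\gamma(c\kappa^ix)\le C\gamma(cx)
\]
for the functions $\gamma$ of Theorem~\ref{B}. Take $\varrho(x)=\max\{\gamma(cx)/\gamma(0),e^{-x}\}$ with $c$ small.
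\end{proof}

\subsection{Convergence to equilibrium}

\begin{Lemma}\label{l.couple}
Start two copies of the chain at $Q_*$, at times $n_{-1}\le n_0$. Their laws at time $n_0+n$ are within $C\gamma^*(cn)$ in total variation.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l.over} there is an integer $L$, independent of $\ep$, such that $\PP(O_j\le L)\ge1/2$ for every $j$. Put $n_*=s+L$. By (M), a chain started at $Q_*$ is at $Q_*$ at any prescribed time at least $n_*$ steps later with probability at least $\eta=\frac12\min_{s\le i\le n_*}\eta_i$.

Take the copies independent, with copy $0$ starting at $n_0$ and copy $1$ at $n_{-1}$. For $i\ge1$ let $n_i$ be the first time from $n_{i-1}+n_*$ on at which copy $i\bmod2$ is at $Q_*$. Let $\cg_i$ be generated by this copy up to time $n_i$ and by the other one up to time $n_{i-1}$. Given $\cg_{i-1}$, copy $i\bmod 2$ evolves as a chain started at $Q_*$ at time $n_{i-2}$.

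This has two consequences. First, $Y_i=n_i-n_{i-1}$ satisfies $\PP(Y_i>x\mid\cg_{i-1})\le C\varrho(x/2)$, by Lemma~\ref{l.over}. Second, for $i\ge2$, copy $i\bmod2$ is at $Q_*$ at time $n_{i-1}$ with conditional probability at least $\eta$. This event belongs to $\cg_i$, and when it occurs the copies meet. Let $\nu$ be the first $i\ge2$ for which it occurs. The distance between the laws is at most $\PP(Y_1+\dots+Y_\nu>n)$, and Lemma~\ref{l.sum} applies.
\end{proof}

\begin{Proposition}\label{p.equil}
Let $\ep\ge0$ be small. In the averaged setting there is a density $h_\ep$, bounded away from zero on some cube, such that $\ca_\ep^n\varphi\to h_\ep$ for every density $\varphi$, and
\begin{equation}\label{e.equil}
\|\ca_\ep^n\one-h_\ep\|_1\le C\big(G_\ep(cn)+e^{-cn}\big).
\end{equation}
In the sequential setting there is a density $h_\w$ with $\|\cl^n_{\sigma^{-n}\w}\one-h_\w\|_1\le C\gamma(cn)$.
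\end{Proposition}

\begin{proof}
By Lemma~\ref{l.couple}, the laws at time $0$ of the chains started at $Q_*$ at time $-n$ form a Cauchy sequence. They are within $C\gamma^*(cn)$ of a limit $\pi$. By Lemma~\ref{l.freq}, a chain started in $\cb$ at time $-n$ visits $Q_*$ by time $-n/2$, except with probability $C\gamma^*(cn)$. So its law at time $0$ is also within $C\gamma^*(cn)$ of $\pi$.

Since $\one=\sum_{Q\in\cb}m(Q)e_Q$, both estimates follow from Theorem~\ref{t.chain}(1), with limit $\sum_Q\pi(Q)e_Q$. In the sequential setting, times which are not multiples of $N$ are covered by extending the first block. Finally, from any cube the averaged chain reaches $\cb$ almost surely. Thus $\ca_\ep^ne_Q\to h_\ep$ for all $Q$, and the same holds for all densities by approximation.
\end{proof}

As $\bar\cl_\ep$ commutes with $\ca_\ep$, we have $\bar\cl_\ep h_\ep=\lim_n\ca_\ep^n\bar\cl_\ep\one=h_\ep$. Every stationary density is fixed by $\ca_\ep$, so it equals $h_\ep$. The normalized restriction of $\mu_\ep$ to an invariant set of positive measure is stationary and absolutely continuous, so $\mu_\ep$ is ergodic. This proves the first item of Theorem~\ref{A}.

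For later use, note that
\begin{equation}\label{e.cesaro}
\frac1n\sum_{j<n}\bar\cl_\ep^{\,j}\varphi\longrightarrow h_\ep\qquad\text{for every density }\varphi.
\end{equation}
Indeed, replacing $\varphi$ by $\ca_\ep^i\varphi$, with $i$ fixed and large, changes the average by $O(i/n)$.

\section{Rates of stability}\label{s.rates}

We first compare the perturbed and unperturbed operators over times of order $|\log\ep|$. An \emph{inverse branch} of $f_\w^n$ is a continuous right inverse, defined on a connected open set, with values in the open set where $d_{\w_j}\circ f^j_\w>0$ for all $j<n$. Two inverse branches on the same domain which agree at one point coincide. We write $Jv=|\det Dv|$. We shall use Lemma~\ref{l.branch} below, whose proof is independent of the rest of the paper.

\begin{Lemma}\label{l.finite}
There is $A_0\ge1$ such that, for all $\w\in T_\ep^\NN$ and $n\ge1$,
\[
\|\cl_\w^n\one-\cl^n\one\|_1\le2G_0(n)+\ep e^{A_0n}.
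\]
\end{Lemma}

\begin{proof}
We may assume that $\ep\le2e^{-A_0n}$, with $A_0$ as large as needed. Let $x\notin\Gamma=\Gamma^n_{\w^*}$ and $x_j=f^j(x)$. By \eqref{e.tailset}, $\prod_{j<n}d(x_j)^{-1}\le(e^{b_0}/\delta)^n$. So the numbers $\lambda_j=2^{\beta+1}Bd(x_j)^{-\beta}$, $j<n$, have product at most $E_0=e^{Cn}$.

Let $y$ satisfy $r_0:=\max\{\ep,\dist(x,y)\}<1/(4E_0)$. Put $y_j=f_\w^j(y)$ and $r_{j+1}=\lambda_jr_j$. Then $\ep\le r_j<d(x_j)/4$ for $j<n$. Induction, using (c$_1$) and \eqref{e.close}, gives
\begin{equation}\label{e.shadow}
\dist(x_j,y_j)\le r_j\le E_0r_0\quad(j\le n),\qquad d_{\w_j}(y_j)\ge d(x_j)/2\quad(j<n).
\end{equation}
By (c$_2$) and \eqref{e.close}, the logarithms of $|\det Df^n_\w(y)|$ and $|\det Df^n(x)|$ differ by at most $nE_0r_0$.

Take $y=x$. By \eqref{e.shadow} and (c$_1$), the sum $S$ in Lemma~\ref{l.branch} is at most $Cn$ for both $(\w^*,x)$ and $(\w,x)$. So, for some $E=e^{Cn}$, the maps $f^n$ and $f_\w^n$ have inverse branches $v$ and $v_\w$ through $x$ on the balls of radius $1/E$ about $z=f^n(x)$ and $f^n_\w(x)$. These branches are $E$-Lipschitz, and their log-Jacobians deviate from the central value by at most $E$ times the distance to the centre. Since $\dist(z,f_\w^n(x))\le E_0\ep$, the point $x'=v_\w(z)$ is defined, and
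\[
\dist(x,x')\le EE_0\ep,\qquad|\det Df_\w^n(x')|\le e^\eta|\det Df^n(x)|,\qquad\eta=(E+n)E_0\ep.
\]

The map $x\mapsto x'$ is injective on $f^{-n}(z)\setminus\Gamma$. Indeed, another point $\tilde x$ of this set with the same image lies in $W=B(x,3EE_0\ep)$. By \eqref{e.shadow} for $\w^*$, the map $f^n$ is a local diffeomorphism from $W$ into the domain of $v$. The set where $v\circ f^n$ is the identity is open and closed in $W$, so $\tilde x=v(z)=x$.

Summing over preimages gives $\cl_\w^n\one\ge e^{-\eta}\cl^n\one_{M\setminus\Gamma}$. The density $\cl^n\one$ dominates the same function, whose integral is at least $1-\eta-G_0(n)$. So the two densities are within $2\eta+2G_0(n)$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{A}]
Let $j=\lfloor|\log\ep|/(8A_0N)\rfloor$. For $i\in\{j,2j\}$, the operators $\ca_\ep^i$ and $\ca_0^i$ are averages of $\cl_\w^n$ and $\cl^n$ with the same weights on $n\in[Nj,4Nj]$. Lemma~\ref{l.finite} and \eqref{e.equil} for $\ep=0$ give
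\[
\|\ca_\ep^i\one-h_0\|_1\le2\gamma_0(j)+\ep^{1/2}+\|\ca_0^i\one-h_0\|_1\le\Delta:=C\big(\gamma_0(cj)+e^{-cj}\big).
\]
Hence $\|\ca_\ep^{2j}\one-\ca_\ep^j\one\|_1\le2\Delta$. Applying powers of $\ca_\ep^j$ to this difference and summing, we get $\|\ca_\ep^{kj}\one-h_0\|_1\le2k\Delta$ for every $k\ge1$. By \eqref{e.equil},
\[
\|h_\ep-h_0\|_1\le C\big(\gamma(ckj)+e^{-ckj}\big)+2k\Delta.
\]
Take the infimum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Proposition~\ref{p.equil} applies to $\w$ and to $\w^*$, and $h_{\w^*}=h_0$. Together with Lemma~\ref{l.finite} it gives $\|h_\w-h_0\|_1\le C\gamma(cn)+\ep e^{A_0n}$ for every $n$. Take $n=\lfloor|\log\ep|/(2A_0)\rfloor$.
\end{proof}

\section{Construction of the Markov chain}\label{s.chain}

This section contains the proof of Theorem~\ref{t.chain}.

\subsection{Inverse branches and distortion}
We merge expansion and recurrence into the function
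\[
\psi_t(x)=\log\|Df_t(x)^{-1}\|+\beta\log^+\frac{\delta}{d_t(x)}.
\]
By (c$_1$), $\psi_t\ge-A$, where $A=\log B+\beta|\log\delta|$. With $a=a_0-\beta b_0>0$ we have
\begin{equation}\label{e.drift}
\sum_{j<k}\psi_{\w_j}(x_j)\le-ak\qquad\text{for }x\notin\Gamma_\w^n\text{ and }k\ge n.
\end{equation}

\begin{Lemma}\label{l.branch}
There is $A_1\ge A$ with the following property. Let $n\ge1$, suppose $d_{\w_j}(x_j)>0$ for $j<n$, and put
\[
S(x)=\sum_{j<n}\psi_{\w_j}(x_j),\qquad r(x)=e^{-A_1n-S(x)}.
\]
Then $f_\w^n$ has a $2e^{S(x)}$-Lipschitz inverse branch $v$ on $B(x_n,r(x))$ with $v(x_n)=x$. For $z$ in this ball, each of $\log Jv$ and $S\circ v$ varies by at most $\dist(z,x_n)/r(x)$ between $x_n$ and $z$.
\end{Lemma}

\begin{proof}
Let $r_M>0$ be smaller than the convexity radius of $M$. Suppose $g$ is a local diffeomorphism near the closed ball of radius $R$ about $y$, with $\|Dg^{-1}\|\le\lambda$ on that ball. Lifting the geodesics issuing from $g(y)$ gives a $\lambda$-Lipschitz inverse branch through $y$ on the ball of radius $\min\{R/\lambda,r_M\}$.

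Write $d_i=d_{\w_i}(x_i)$ and
\[
\Lambda_i=\prod_{i\le j<n}\|Df_{\w_j}(x_j)^{-1}\|,\qquad K=1+\sum_{i<n}\Lambda_id_i^{-\beta},\qquad\rho=\frac1K\min\Big\{\frac{r_M}2,\frac1{8B}\Big\}.
\]
The numbers $E_i=\exp\big(2B\rho\sum_{i\le j<n}\Lambda_jd_j^{-\beta}\big)$ are at most $2$. We claim that $f^{n-i}_{\sigma^i\w}$ has a $\Lambda_iE_i$-Lipschitz inverse branch on $B(x_n,\rho)$ sending $x_n$ to $x_i$.

This is trivial for $i=n$. To pass from $i+1$ to $i$, take $R=2\Lambda_i\rho<d_i/2$. By (c$_2$), on the closed ball of radius $R$ about $x_i$ we have
\[
\|Df_{\w_i}^{-1}\|\le\lambda:=\frac{\Lambda_iE_i}{\Lambda_{i+1}E_{i+1}}.
\]
The branch already constructed takes values in the open ball about $x_{i+1}$ of radius $\Lambda_{i+1}E_{i+1}\rho\le\min\{R/\lambda,r_M\}$. So it can be composed with the branch of $f_{\w_i}$ through $x_i$, which proves the claim.

The case $i=0$ gives $v$, because $\Lambda_0\le e^{S(x)}$. By (c$_2$) and the claim, $\log Jv$ and $S\circ v$ vary by at most $2(B+2\beta)K\dist(z,x_n)$. Finally, $\psi_t\ge-A$ gives $\Lambda_id_i^{-\beta}\le\delta^{-\beta}e^{S(x)+Ai}$ and $1\le e^{S(x)+An}$. Hence $K\le(n+1)\delta^{-\beta}e^{S(x)+An}$, and any large $A_1$ works.
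\end{proof}

\subsection{Cubes and transition probabilities}
Triangulate $M$ smoothly and identify each simplex of top dimension with the unit cube by a bi-Lipschitz map. The open dyadic subcubes of side $2^{-k}$ give a finite partition $\cq_k$ of $M$ modulo zero into connected open sets, the \emph{cubes of level} $k$. These partitions are nested. There is $C_0\ge1$ such that, for $Q\in\cq_k$ and $u>0$,
\begin{equation}\label{e.cubes}
\diam Q\le C_02^{-k},\qquad m\{x\in Q:\dist(x,M\setminus Q)\le u2^{-k}\}\le C_0u\,m(Q).
\end{equation}
The integer $N$ will be chosen below in terms of $C_0$ and $a$ only. Choose $k_0\ge1$ with $2^{k_0}\ge e^{2NA_1}$, and set $\cq=\bigcup_{k\ge k_0}\cq_k$ and $\cb=\cq_{k_0}$. Convex combinations of the $e_Q$ are dense among densities because the diameters tend to zero.

Fix a block $F$ and a cube $Q$. An inverse branch of $F$ on a cube $Q'$ is \emph{admissible} if it extends to an inverse branch, with values in $Q$, on a neighbourhood of $\overline{Q'}$. Distinct admissible branches on cubes of the same level have disjoint open images. For $k\ge k_0$ and $x\in Q$ define
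\[
\phi_k(x)=(1-2^{-k})\frac{\inf_{Q'}Jv}{Jv(F(x))}
\]
if $x\in v(Q')$ for an admissible branch $v$ on a cube $Q'\in\cq_k$, and $\phi_k(x)=0$ otherwise. Put $\phi_{k_0-1}=0$. By the implicit function theorem, admissible branches persist under small changes of $\w$. So $\phi_k$ is lower semicontinuous in $(\w,x)$, and in particular measurable.

Restrictions of admissible branches are admissible. Therefore $\phi_k(x)$ is non-decreasing in $k$ for almost every $x$, and it tends to $1$ by Lemma~\ref{l.branch}. If $v$ is admissible on $Q'\in\cq_k$, then
\begin{equation}\label{e.const}
\big((\phi_k-\phi_{k-1})\circ v\big)\,Jv\quad\text{is constant on $Q'$, and at least }2^{-k}\inf_{Q'}Jv>0.
\end{equation}
To see this, note that either $v$ is the restriction of an admissible branch on the parent of $Q'$, or $\phi_{k-1}\circ v$ vanishes on $Q'$.

Let $X$ be uniform in $Q$. Given $X$, select a level $k$ with probability $\phi_k(X)-\phi_{k-1}(X)$. Let $Q'$ be the cube of that level containing $F(X)$, and let $v$ be the admissible branch on $Q'$ through $X$. We define $P_F(Q,\cdot)$ as the law of $Q'$. By \eqref{e.const}, \emph{given $v$, the point $F(X)$ is uniform in $Q'$}. This proves item (1). It also shows that $P_F(Q,Q')>0$ exactly when there is an admissible branch on $Q'$, which proves item (3).

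For item (4), let $v$ be admissible for $f^n$, and let $W$ be a compact connected neighbourhood of $\overline{Q'}$ inside the domain of its extension. Let $\ep\to0$. By \eqref{e.close}, the random orbit of $v(z)$ tends to the unperturbed one up to time $n$, with gauges bounded below, uniformly in $z\in W$ and $\w\in T_\ep^\NN$. Lemma~\ref{l.branch} gives an inverse branch of $f_\w^n$ through $v(z)$, with bounded Lipschitz constant, on a ball of fixed radius about $f^n_\w(v(z))$.

Let $v_\w(z)$ be the value of this branch at $z$. It is the endpoint of the lift, starting at $v(z)$, of the short geodesic from $f_\w^n(v(z))$ to $z$. So it depends continuously on $z$, and $v_\w\to v$ uniformly. For small $\ep$ the branch $v_\w$ is thus admissible, and its Jacobian is bounded below by (c$_1$). Item (4) now follows from \eqref{e.const}.

\subsection{Frequency of large cubes}
Given consecutive blocks $F_0,F_1,\dots$, start with $X_0$ uniform in $Q_0$ and repeat the selection above. We obtain points $X_{j+1}=F_j(X_j)$, cubes $Q_j$ of levels $l_j$, and branches $v_j\colon Q_{j+1}\to Q_j$. Let $\cf_j$ be generated by $v_0,\dots,v_{j-1}$. By induction, $X_j$ is uniform in $Q_j$ given $\cf_j$, and $(Q_j)$ is the chain with matrices $P_{F_j}$.

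Let $S_j$ and $r_j$ be the functions $S$ and $r$ of Lemma~\ref{l.branch} for the block $F_j$. The choice of $k_0$ gives
\begin{equation}\label{e.scale}
2^{-l_j}e^{-S_j(x)}\le\min\{1,r_j(x)\}.
\end{equation}
For $x\in v_j(Q_{j+1})$ put $\xi_j(x)=(l_{j+1}-l_j)\log2-S_j(x)$ if $Q_{j+1}\notin\cb$, and $\xi_j(x)=0$ otherwise. Let $\bar\xi_j=\max\{0,\sup\xi_j\}$. This variable is $\cf_{j+1}$-measurable.

\begin{Lemma}\label{l.loss}
We have $\EE(e^{\bar\xi_j/2}\mid\cf_j)\le C_1$, where $C_1$ depends only on $C_0$.
\end{Lemma}

\begin{proof}
If $\xi_j(x)>\log C_0$, then $\diam Q_{j+1}<r_j(x)$ by \eqref{e.cubes} and \eqref{e.scale}. So $v_j$ is a restriction of the branch of Lemma~\ref{l.branch} at $x$, and $S_j(X_j)\le S_j(x)+1$. Hence $\bar\xi_j\le\max\{\log C_0,\xi_j(X_j)+1\}$. It is therefore enough to prove
\begin{equation}\label{e.loss}
\PP(\xi_j(X_j)>u\mid\cf_j)\le8C_0^2e^{-u}\qquad\text{when }2C_0e^{-u}<1.
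\end{equation}

Put $k=\max\{k_0,\lfloor l_j+(S_j(X_j)+u)/\log2\rfloor\}$. The event in \eqref{e.loss} is $\{l_{j+1}>k\}$. Given $\cf_j$ and $X_j$, it has probability $1-\phi_k(X_j)$. We have
\[
2^{-k}\le2e^{-u}\,2^{-l_j}e^{-S_j(X_j)}.
\]
By \eqref{e.scale}, $2^{-k}\le 2e^{-u}$, and the cube of level $k$ containing $X_{j+1}$ has diameter at most $2C_0e^{-u}r_j(X_j)$. The branch of Lemma~\ref{l.branch} at $X_j$ is thus defined near the closure of this cube. It maps that closure to within $4C_0e^{-u}2^{-l_j}$ of $X_j$. By \eqref{e.cubes}, the branch is admissible except with conditional probability $4C_0^2e^{-u}$. When it is admissible,
\[
\phi_k(X_j)\ge(1-2e^{-u})\exp(-2C_0e^{-u})\ge1-(2+2C_0)e^{-u}.
\]
This proves \eqref{e.loss}.
\end{proof}

Now choose $N$ so that $C_1e^{-aN/8}\le e^{-1}$. Lemma~\ref{l.loss} and Markov's inequality give
\begin{equation}\label{e.ld}
\PP\Big(\sum_{i<j}\bar\xi_i>aNj/4\Big)\le e^{-j}.
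\end{equation}
If $Q_{i+1}\in\cb$, then $l_{i+1}\le l_i$, while $S_i\ge-2AN$. So in all cases
\[
(l_{i+1}-l_i)\log2\le S_i(X_i)+\bar\xi_i+2AN\,\one_{\{Q_{i+1}\in\cb\}}.
\]
Suppose $X_0\notin\Gamma_\w^x$ and $j\ge x$. Summing over $i<j$ and using \eqref{e.drift}, we obtain
\[
2AN\,V_j\ge aNj-\sum_{i<j}\bar\xi_i-(l_0-k_0)\log2.
\]
If $x$ is large in terms of $l_0$, the last term is at most $aNj/4$. Then \eqref{e.ld} shows that $V_j\ge aj/(4A)$ for all $j\ge x$, except with probability $m(\Gamma_\w^x)/m(Q_0)+2e^{-x}$. This is item (2), and the proof of Theorem~\ref{t.chain} is complete.

\section{Optimality}\label{s.optimal}

In both constructions below, a set of relatively large measure is squeezed to a width smaller than $\ep$. The perturbation then changes the time this set needs to grow back.

\subsection{An estimate on excursions}
Let $I=(-\frac12,\frac12)^D$. Consider a covering map $g$ of $\TT^D$ with inverse branches $v_e\colon I\to(I+e)/3$, $e\in\{-1,0,1\}^D$, each onto its cell. Put $I_k=v_0^k(I)$, and let $E$ be the union of the cells with $e\ne0$. The first return map to $E$ has the inverse branches $v_ev_0^k|_E$, with $e\neq0$ and $k\ge0$. We assume:
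\begin{enumerate}
\item[(i)] on $E$, the maps $v_ev_0^k$ have uniformly Lipschitz log-Jacobians, and for $e\ne0$ their derivatives have norm at most $1/2$;
\item[(ii)] $\bar r(x):=\sum_{k\ge x}m(g^{-1}I_k)\le K\varrho(x)$, for a regular $\varrho$ tending to zero.
\end{enumerate}
Almost every orbit then visits $E$ infinitely often. By (i), every non-empty open set contains the image of $I$ under a composition of the $v_e$, so $g$ is topologically mixing.

Let $R_0\ge0$ be the first entry time to $E$, and let $R_1,R_2,\dots$ be the successive return times. Given $k$, let $i$ be the number of visits to $E$ at times $0,\dots,k-1$. Given also $k_1\ge1$, put $\Sigma=\sum_{l=0}^i(R_l-k_1)_+$.

\begin{Lemma}\label{l.exc}
There is $c_1>0$ such that the following holds for all positive integers $\Lambda,k_1$ with $\Lambda\bar r(k_1)\le c_1$. Outside a set of measure at most $C\varrho(cn)$,
\[
i\ge\frac k{4k_1}\quad\text{and}\quad\Sigma\le\frac{2i}\Lambda\qquad\text{for all }k\ge n.
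\]
Here $c_1$ depends only on $D$ and the constant in \textup{(i)}, while $C,c$ depend also on $K$, $\varrho$, $\Lambda$ and $k_1$.
\end{Lemma}

\begin{proof}
Each return branch maps $E$ into a convex cell, so by (i) the compositions of these branches, followed by any $v_0^k$, have uniformly bounded distortion. Hence
\[
m(R_l>k\mid R_0,\dots,R_{l-1})\le K'm(g^{-1}I_k).
\]
The $R_l$ are thus dominated by independent variables $R_l'$ with $\PP(R'_l>k)=\min\{1,K'm(g^{-1}I_k)\}$. Take $c_1=1/(2K')$. The random walk $(Z_j)$, with $Z_0=0$ and integer steps $\Lambda(R_l'-k_1)_+-1\ge-1$, has drift at most $-1/2$.

By time reversal, $\PP(Z_1,\dots,Z_j<0)$ is the probability that $j$ is a time of strict new minimum. Its sum over $1\le j\le n$ equals $-\EE\min_{j\le n}Z_j\ge n/2$. So the walk stays negative forever with probability at least $1/2$. Consequently the number of strict ascending ladder epochs has a geometric tail, and each integer is visited at most twice on average. The probability that the next ladder epoch is finite and raises the maximum by more than $x$ is therefore at most
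\[
2\sum_{j\ge0}\PP(Z_1>x+j)\le2\Lambda K'\bar r(x/\Lambda).
\]
Lemma~\ref{l.sum} gives $\PP(\sup_jZ_j>x)\le C\varrho(cx)$.

Outside a set of this measure, $\Lambda\Sigma\le i+1+x$ for every $k$. Then also
\[
k\le R_0+\dots+R_i\le k_1(i+1)+\Sigma\le(k_1+1)(i+1)+x.
\]
Take $x=n/(8k_1+8)$. For $k\ge n$ we get $i+1\ge7k/(8k_1+8)\ge7x$. Both inequalities follow when $n$ is large, and increasing $C$ covers the other values of $n$.
\end{proof}

\subsection{Local diffeomorphisms}
We prove Theorem~\ref{C}. The base will have a neutral fixed point, as in \cite{HV09}. The fibre maps will be Blaschke products, whose action on Poisson kernels is classical; see \cite{M83}.

\subsubsection*{The map and its tails}
Choose $D$ so that $\alpha=D/(p+1)\ge r$, with $\alpha$ an even integer if $p$ is rational. For $e\ne0$ let $v_e(x)=(x+e)/3$. Let $v_0$ be a radial map, smooth away from $0$ and with radial derivative in $(0,1)$ there, such that
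\[
v_0(x)=x(1+|x|^\alpha)^{-1/\alpha}\ \text{ near }0,\qquad v_0(x)=x/3\ \text{ for }|x|\ge1/4.
\]
This defines a local diffeomorphism $g$ of the required class, with $\|Dg^{-1}\|\le1$. Near $0$,
\[
v_0^k(x)=x(1+k|x|^\alpha)^{-1/\alpha},\qquad Jv_0^k(x)=(1+k|x|^\alpha)^{-1-D/\alpha}.
\]
A fixed iterate of $v_0$ sends $\overline E$ into the region where these formulas hold, and away from $0$. This gives (i). Also, $I_k$ lies between two balls about $0$ of radii comparable to $k^{-1/\alpha}$. So $m(I_k)\asymp k^{-p-1}$, and (ii) holds with $\varrho(x)=(1+x)^{-p}$.

Let $k_1$ be large. Take a smooth $u\colon\TT^D\to[0,3]$, supported in $I_{k_1+1}$ and equal to $3$ on some $I_{k_2}$, with $|\nabla u|\le Ck_1^{1/\alpha}$. Identify $y\in\TT$ with $z=e^{2\pi\mathrm iy}$, and set
\[
f(x,z)=(g(x),B_x(z)),\qquad B_x(z)=\frac{z^2+b(x)}{1+b(x)z^2},\qquad b(x)=\tanh\frac{u(x)}2.
\]
This is a local diffeomorphism. Over $E$ the fibre map is doubling. Following a branch $v_e$ with $e\neq0$ for a long time, we see that every non-empty open set has an iterate equal to the whole torus.

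The function $\log\|Df^{-1}\|$ equals $-\log2$ over $E$. It is at most $K_1=C\log k_1$ over $I_{k_1+1}$, with $C$ independent of $k_1$, and it is non-positive elsewhere. Take $\Lambda=\lceil20K_1\rceil\ge20$. For large $k_1$ we have $\Lambda\bar r(k_1)\le c_1$. The base orbit does not depend on $\w$, and it spends at most $\Sigma$ of its first $k$ steps in $I_{k_1+1}$. When the conclusion of Lemma~\ref{l.exc} holds, the first sum in \eqref{e.tailset} is thus at most
\[
-i\log2+K_1\Sigma\le-i/2\le-k/(8k_1).
\]
Hence $m(\Gamma_\w^n)\le C(1+n)^{-p}$ for all $\w$, with $a_0=1/(8k_1)$, and Theorem~\ref{A} applies. The same lemma shows that the Birkhoff averages of $u$ are eventually at most $6/\Lambda<1/2$, almost everywhere.

Let $\nu$ be the projection of $\mu_0$ to the base. The density $h_0$ is bounded away from zero on a cube, and an iterate of that cube is the torus. So $\nu\ge cm$. By invariance, $\nu(I_k)-\nu(I_{k+1})=\nu(E\cap g^{-1}I_k)\ge cm(I_k)$. Summing,
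\begin{equation}\label{e.nu}
\nu(I_n)\ge cn^{-p}.
\end{equation}

\subsubsection*{The lower bound}
For $|w|<1$ let $\Pi_w$ be the harmonic measure on the unit circle seen from $w$. It has mean $w$, and $(B_x)_*\Pi_w=\Pi_{B_x(w)}$. The product of independent variables with laws $\Pi_w$ and $\Pi_{w'}$ has law $\Pi_{ww'}$. Moreover $|B_x(w)|\le B_x(|w|)$, and $B_x$ is increasing on $[0,1]$.

Start with $(x_0,z_0)$ distributed as $\nu\times\Pi_0$, and write $u_j=u(g^jx_0)$. Let $z_j$ and $z_j^\ep$ be the fibre coordinates without and with noise. Given $x_0$, the law of $z_j$ is $\Pi_{\tanh(s_j/2)}$, where
\[
s_0=0,\qquad s_{j+1}=\log\cosh s_j+u_j=s_j-\Psi(s_j)+u_j,\qquad\Psi(s)=s-\log\cosh s.
\]
Given $x_0$ and $\w$, the law of $z_j^\ep$ is $\Pi_w$ for some $w$ with $|w|\le\tanh(s_j/2)$. The function $\Psi$ increases from $0$ to $\log2$, and
\begin{equation}\label{e.Psi}
\Psi'(s)=1-\tanh s\le2\,\frac d{ds}\tanh\frac s2.
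\end{equation}
Since $\Psi(1)>1/2$, we have $s_j\le4+\max_{i\le j}\sum_{i\le l<j}(u_l-\frac12)$. Birkhoff's theorem and bounded convergence give $\EE s_j=o(j)$.

Put $n=\lceil8|\log\ep|\rceil$, $\rho=\tanh(n/2)$ and $J=n\lceil1/\ep\rceil$. A rotation with law $\Pi_\rho$ has mean absolute angle at most $C\sqrt{1-\rho}\le C\ep^4$. Adding it, independently, to the uniform noise changes the law of the noise by at most $C\ep^3$ in total variation. Fix $j_0\ge1$ and make this change at the $J$ steps ending at times $j_0,\dots,j_0+J-1$. The total error is at most $CJ\ep^3\le C\ep$.

Each extra rotation multiplies the parameter $w$ by $\rho$, and $\rho|w|\le\min\{\rho,|w|\}$. Therefore
\[
\EE\operatorname{Re}z_j^\ep\le\EE\tanh(\tilde s_j/2)+C\ep\qquad(j_0\le j<j_0+J),
\]
where $\tilde s_{j_0}=\min\{n,s_{j_0}\}$ and $\tilde s_{j+1}=\min\{n,\log\cosh\tilde s_j+u_j\}$. Note that $\tilde s_j\le s_j$. Write $\tilde s_{j+1}=\tilde s_j-\Psi(\tilde s_j)+u_j-o_j$, with $o_j\ge0$. By \eqref{e.Psi} and telescoping, with sums over $j_0\le j<j_0+J$,
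\[
2\sum\Big(\tanh\frac{s_j}2-\tanh\frac{\tilde s_j}2\Big)\ge\sum\big(\Psi(s_j)-\Psi(\tilde s_j)\big)\ge s_{j_0}-s_{j_0+J}-n+\sum o_j.
\]

Divide these $J$ times into groups of $n$ consecutive ones. If the base point lies in $I_{k_2+n}$ at the start of a group, then $u_j=3$ throughout the group. The $o_j$ in that group then add up to at least $3n-n-n\log2\ge n$. As $\nu$ is invariant, $\EE\sum o_j\ge J\nu(I_{k_2+n})$. Hence
\[
\frac1J\sum\EE\big(\operatorname{Re}z_j-\operatorname{Re}z_j^\ep\big)\ge\frac12\nu(I_{k_2+n})-C\ep-\frac{\EE s_{j_0+J}-\EE s_{j_0}}{2J}.
\]
Take Ces\`aro averages in $j_0$, with $\ep$ fixed. The last term averages to zero because $\EE s_j=o(j)$. By \eqref{e.cesaro} and \eqref{e.nu},
\[
\int\cos(2\pi y)\,d(\mu_0-\mu_\ep)\ge\tfrac12\nu(I_{k_2+n})-C\ep\ge c|\log\ep|^{-p}.
\]
This proves Theorem~\ref{C}.

\subsection{Circle maps with a flat critical point}
We prove Theorem~\ref{D}. It is known that a flat critical point mapped to a repelling fixed point produces long excursions; see \cite{Z04}. We choose the map so that its invariant density is explicit, as Thaler does for neutral fixed points \cite{T80}.

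\subsubsection*{The maps}
Let $Y\ge0$ be an integrable random variable. Let $Y'$ be independent of it, with $\PP(Y'>s)=(1+e^{s/4})^{-1}$. Fix a smooth $\chi\colon\mathbb R\to[0,1]$ which is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Put
\[
\Theta(s)=\tfrac1{100}\,\chi(s)\,\PP(Y+Y'>s),\qquad\kappa(s)=\Theta(s)-\Theta(s+1).
\]
Write $|y|=3^{-s}$. Let $\Phi$ be the odd function on $[-\frac12,\frac12]$ given for $y>0$ by
\[
\Phi(y)=y+\log3\int_s^{s+1}\Theta,\qquad\text{so that}\qquad\Phi'(y)=1+\frac{\kappa(s)}{|y|}.
\]
We have $\Phi(y)=y$ for $|y|\ge1/3$. Since $|\kappa|\le1/100$, and $\kappa>0$ on $[3,\infty)$, we also have $\Phi'\ge1/2$. Let $f$ be the circle map with inverse branches
\[
v_{-1}(y)=\frac{y-1}3,\qquad v_0(y)=\frac y3,\qquad v_1(y)=\frac{\Phi(y)+1}3.
\]
The function $h(y)=1+\Theta(s)/(3|y|)$ equals $1$ on $E$, and so
\[
\cl h(y)=\tfrac13\big(1+h(y/3)+\Phi'(y)\big)=h(y).
\]
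For the corresponding invariant probability $\mu$, and $c_2=\frac23\log3$, we get
\begin{equation}\label{e.explicit}
\int(1-\cos2\pi y)\,d\mu=\frac{1+c_2\int\big(1-\cos(2\pi3^{-s})\big)\Theta(s)\,ds}{1+c_2\int\Theta(s)\,ds}.
\end{equation}

The logarithm of the density of $Y'$ is $\frac14$-Lipschitz. So for $s\ge3$ we have $|\kappa'|\le\kappa/4$, and hence $\kappa(s)\ge\kappa(3)e^{-s/4}$. It follows that $|y\Phi''(y)|\le C\Phi'(y)$, and that for $s\ge3$
\[
\frac1{\Phi'}+\frac{|\Phi''|}{(\Phi')^3}\le\frac{C|y|}{\kappa(s)^2}\le\frac{C\,3^{-s}e^{s/2}}{\kappa(3)^2}.
\]
The right-hand side tends to zero as $s\to\infty$. Thus $f$ is $C^2$, with a single critical point, and its $C^2$ norm is bounded in terms of a lower bound for $\kappa(3)$. On $E$ we have $(v_1v_0^k)'\le(1+6/100)/3$. So condition (i) holds, uniformly in $Y$. Finally,
\begin{equation}\label{e.rbar}
\bar r(x)\le C\sum_{k\ge x}\big(3^{-k}+\PP(Y+Y'>k)\big)\le C\big(e^{-cx}+\EE(Y-cx)_+\big).
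\end{equation}

\subsubsection*{The perturbations}
Put $L=20|\log\ep|$. Let $f_\ep$ be built in the same way from a variable $Y_\ep$ which equals $Y$ on $\{Y<L\}$ and is at least $L$ elsewhere. We shall choose these variables so that
\begin{equation}\label{e.Y}
\EE(Y-x)_+\le2\gamma_0(x),\qquad\EE(Y_\ep-x)_+\le C\gamma(cx).
\end{equation}
For $s\le L/2$ we have $|\Theta_\ep(s)-\Theta(s)|\le\PP(Y'\le s-L)\le e^{-L/8}$. In particular the maps $f_\ep$ are bounded in $C^2$. Also $|\Phi_\ep-\Phi|\le2e^{-L/8}$ for $|y|\ge3^{1-L/2}$. The inverses of $\Phi$ and $\Phi_\ep$ are increasing and $2$-Lipschitz, so $\dist_{C^0}(f_\ep,f)\le Ce^{-L/8}$. By interpolation, $\dist_{C^1}(f_\ep,f)\le Ce^{-L/16}\le\ep$ for small $\ep$.

The numerator in \eqref{e.explicit} is at least $1$, and it changes by $O(\ep)$ when $Y$ is replaced by $Y_\ep$. The denominator stays bounded, and $\int(\Theta_\ep-\Theta)=(\EE Y_\ep-\EE Y)/100+O(\ep)$. Therefore
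\begin{equation}\label{e.diff}
\left|\int\cos(2\pi y)\,d(\mu_\ep-\mu_0)\right|\ge c\,|\EE Y_\ep-\EE Y|-C\ep.
\end{equation}

\subsubsection*{The tails}
By \eqref{e.rbar} and \eqref{e.Y}, condition (ii) holds for $f$ with $\varrho(x)=\gamma_0(cx)/\gamma_0(0)$, and uniformly for the $f_\ep$ with $\varrho(x)=\gamma(cx)/\gamma(0)$. So the following choices can be made once for all these maps. Let $g$ be one of them, with gauge $c_3|g'|$.

Apply Lemma~\ref{l.exc} with $\Lambda=20$ and $k_1$ large. A complete return to $E$ expands by at least $2$. At the $l$-th visit to $E$ we have $|g'|\ge3^{-R_l}$, and $g'=3$ outside $E$. So, off the exceptional set and for large $k$, the first sum in \eqref{e.tailset} is at most
\[
-(i-1)\log2+(k_1+\Sigma)\log3\le-i/2\le-a_0k,\qquad a_0=1/(8k_1).
\]

Apply the lemma again, with $\Lambda'=160k_1$ and a sufficiently large $k_1'$ such that $3^{-2k_1'}\le c_3$. Take $\delta=c_33^{-2k_1'}$. The gauge can be smaller than $\delta$ only at a visit to $E$ with $R_l>2k_1'$. At such a visit, $-\log(c_3|g'|)\le2R_l\log3\le5(R_l-k_1')$. So the second sum in \eqref{e.tailset} is at most $10k/\Lambda'=a_0k/2$. With $b_0=a_0/2$ we conclude that $G_0(n)\le C\gamma_0(cn)$ and $G_\ep(n)\le C\gamma(cn)$.

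\subsubsection*{Choice of the variables}
Since $\gamma_0$ is convex, we can define $Y$ by $\PP(Y>x)=\min\{1,-\gamma_0'(x+)\}$ for $x>0$. Then $\EE(Y-x)_+\le\gamma_0(x)$, with equality for large $x$. Note that $\ep=o(\gamma_0(L))$, because $\gamma_0$ is subexponential.

If $\gamma_0=\gamma$, take $Y_\ep=\min\{Y,L\}$. Then \eqref{e.Y} holds, and $\EE Y-\EE Y_\ep=\gamma(L)\ge\Omega(L)/3$ for small $\ep$. By \eqref{e.diff} we are done.

For general $\gamma$, suppose that
\begin{equation}\label{e.flux}
L\,\PP(Y\ge L)\ge c\,\gamma_0(L).
\end{equation}
Let $k\ge1$ be the largest integer with $k\gamma_0(L)\le\gamma(kL)$. Using $k+1$ in the definition of $\Omega$ gives $\Omega(L)\le6k\gamma_0(L)$ for small $\ep$. Put
\[
\tau=\frac{k\gamma_0(L)}{\PP(Y\ge L)}\le CkL,\qquad Y_\ep=Y+\tau\one_{\{Y\ge L\}}.
\]
Then \eqref{e.Y} holds, because
\[
\EE(Y_\ep-x)_+\le\EE(Y-x/2)_++\gamma(kL)\one_{\{x<2\tau\}}\le C\gamma(cx).
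\]
Also $\EE Y_\ep-\EE Y=k\gamma_0(L)\ge\Omega(L)/6$, and \eqref{e.diff} gives the desired bound.

It remains to arrange \eqref{e.flux}. For the variable $Y$ above and large $L$, its left-hand side is at least $\gamma_0(L)-\gamma_0(2L)$. So it holds for all small $\ep$ when $\limsup\gamma_0(2x)/\gamma_0(x)<1$. Otherwise choose an increasing sequence $L_j$, with $L_1$ large and $\gamma_0(L_{j+1})\le\gamma_0(L_j)/2$. Redefine $Y$ by $\PP(Y=L_j)=\gamma_0(L_j)/L_j$, with the remaining mass at $0$. Then $\EE(Y-x)_+\le2\gamma_0(x)$, and \eqref{e.flux} holds for $L=L_j$. For the other values of $\ep$ take $Y_\ep=Y$. This proves Theorem~\ref{D}.

\section{Applications}\label{s.appl}

\subsection{An open class of local diffeomorphisms}
Consider the maps of \cite{ABV00} in the open class $\bar{\mathcal U}$ of \cite[Section 5.1]{AVi13}, with $C^2$ perturbations. It is shown there that they are topologically mixing. By \cite{AA03}, see \cite[Proposition 5.1]{AVi13}, there is $\tau<1$ such that $m(\Gamma_\w^n)\le\tau^n$ for every realization of a small noise. Theorems~\ref{A} and~\ref{B} give
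\[
\|h_\ep-h_0\|_1+\sup_\w\|h_\w-h_0\|_1\le C\ep^c,
\]
where $\w$ ranges over $(\operatorname{supp}\theta_\ep)^\ZZ$.

\subsection{Viana maps}
Let $f$ be a Viana map \cite{V97} on its trapping region $S^1\times I$, where $I$ is now an interval, with additive noise of size $\ep$. Its critical set is non-degenerate, with $\beta=1$. We use two facts, both recalled in \cite[Section 5.2]{AVi13}. First, $m(\Gamma_\w^n)\le Ce^{-c\sqrt n}$ for almost every realization of a small noise \cite{AA03}. Second, every non-empty open set has an iterate equal to the attractor \cite{AV02}. By Remark~\ref{r.trans}, the second fact gives the uniqueness required in Theorems~\ref{A} and~\ref{B}.

To work on a closed manifold, glue the two boundary circles and add the resulting circle to the critical set. All images of $S^1\times I$ stay at a positive distance from this circle. After decreasing $\delta$, which only shrinks the tail sets, the new circle affects just the term $j=0$ in the second sum of \eqref{e.tailset}. Its contribution is at most $b_0n$ outside a set of measure $Ce^{-b_0n}$. So the tail estimate holds with $2b_0<a_0$ in place of $b_0$. We conclude that, for small $\ep$ and almost every $\w$,
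\[
\|h_\ep-h_0\|_1+\|h_\w-h_0\|_1\le C\exp\big(-c\sqrt{|\log\ep|}\big).
\]

\end{document}
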